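# A short proof that log-log blow-up is stable in $H^s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Miao, Song and Zheng proved that log-log blow-up for the mass-critical NLS in dimension $d\ge3$ is stable in $H^s$ for every $0<s<1$. We give a much shorter proof, which treats all dimensions at once. The $L^2$ flow is $C^{1,\nu}$ and commutes with translations, and this alone makes it almost commute with a smoothing operator. It follows that a rough solution is shadowed, with summable errors, by a chain of exact $H^1$ solutions of zero energy. The Merle–Raphaël inequalities apply to these solutions without modification.

## 1. Introduction

Consider
$$i\partial_tu+\Delta u+F(u)=0,\qquad F(u)=|u|^{4/d}u,\qquad x\in\mathbb R^d. \tag{NLS}$$
Put $q=2+\frac4d$, $\nu=\min\{1,\frac4d\}$ and $\Lambda=\frac d2+y\cdot\nabla$. Write $\|\cdot\|$ for the $L^2$ norm and $(f,g)=\operatorname{Re}\int f\bar g$. The mass, energy and momentum are
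$$M(u)=\|u\|^2,\qquad E(u)=\tfrac12\|\nabla u\|^2-\tfrac1q\|u\|_{L^q}^q,\qquad P(u)=\operatorname{Im}\int\bar u\,\nabla u .$$
The first is conserved by $L^2$ solutions, and all three by $H^1$ solutions [2]. Let $Q$ be the ground state, $\Delta Q-Q+F(Q)=0$. The letter $G$ denotes a symmetry
$$Gf=\lambda^{-d/2}e^{-i\gamma}f\big((\cdot-x)/\lambda\big),$$
with scale $\lambda$ and centre $x$.

A solution with maximal time $T<\infty$ is a **log-log solution** if there are symmetries $G(t)$ and a function $u^*\in L^2$, belonging to no $L^p$ with $p>2$, such that as $t\to T$
$$u(t)-G(t)Q\to u^*\ \text{ in }L^2,\qquad x(t)\to x(T)\in\mathbb R^d,\qquad \lambda(t)\sqrt{\frac{\log|\log(T-t)|}{T-t}}\to\sqrt{2\pi}. \tag{1.1}$$

We assume the usual **spectral property**. With $V=\frac2dQ^{4/d-1}\,y\cdot\nabla Q$, it states that
$$\int|\nabla\varepsilon|^2+\big(1+\tfrac4d\big)V\varepsilon_1^2+V\varepsilon_2^2\ \gtrsim\ \mathcal E(\varepsilon):=\int|\nabla\varepsilon|^2+|\varepsilon|^2e^{-|y|}$$
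for all $\varepsilon=\varepsilon_1+i\varepsilon_2\in H^1$ with $\varepsilon_1\perp Q,\Lambda Q,yQ$ and $\varepsilon_2\perp\Lambda Q,\Lambda^2Q,\nabla Q$.

**Theorem 1.** *Let $d\ge1$ and assume the spectral property. There is $\alpha^*=\alpha^*(d)>0$ such that, for every $0<s<1$, the set of $u_0\in H^s$ with $M(u_0)<M(Q)+\alpha^*$ that generate a log-log solution is open in $H^s$.*

### Previous results

Log-log solutions were first constructed by Perelman [13]. Their description and their stability in $H^1$ are due to Merle and Raphaël [8–12, 14]. Stability of $H^1$ log-log solutions under $H^s$ perturbations was proved by

- Colliander and Raphaël [4], for $d=2$ and $s>0$;
- Sun and Zheng [15], for $d\ge3$ and $s>1/(1+\nu)$;
- Ma, Miao, Song and Zheng [7], for $d\ge3$ and $s>0$.

Fan and Mendelson [6] treated random $L^2$ perturbations for $d=2$. To our knowledge, [7] is the only earlier proof of the full range for $d\ge3$. Theorem 1 contains its main theorem, which is the case $d\ge 3$, $u_0\in H^1$.

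The proofs in [4, 7, 15] have two parts. They first estimate the commutator $IF(u)-F(Iu)$ in space-time norms, where $I$ is a smoothing operator as in [3]. They then redo the modulation, virial, radiation and flux computations of Merle and Raphaël with a time-dependent $I$ inserted.

### What is new

We replace both parts.

1. *Almost conservation is a soft property of the flow map* (Lemma 3). From [7] we take the idea of writing $I$ as an average of heat operators and Taylor expanding under a kernel of mean zero. We apply it to the flow map instead of the nonlinearity. The proof then takes place in $L^2$ and uses only Plancherel's theorem.
2. *The blow-up analysis need not be redone.* At each time step we restart an exact solution with $E=0$ and $P=0$ close to the rough one (Proposition 4). The quantities that Merle and Raphaël control barely change at a restart, so their inequalities can simply be added up. Restarting a smooth solution is in the spirit of Bourgain [1]. That errors of size $\lambda^\kappa$ are harmless was observed in [4].

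We need no $L^p$ multiplier theory, endpoint Strichartz estimate, formula for $\frac d{dt}E(Iu)$, correction term in the energy, or pointwise bootstrap on the remainder. Apart from standard local theory, we quote only the $H^1$ results stated in Section 3, and only at zero energy. No result of [4, 7, 15] is used.

Throughout, $a\sim b$ means $a/b\to1$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

## 2. Rough solutions stay close to zero energy

For $h>0$ let
$$U_h=\{f\in L^2:\ \|e^{it\Delta}f\|_{L^q([0,h]\times\mathbb R^d)}<\delta_1\}.$$
This set is open and convex. It is invariant under the translations $S_yf=f(\cdot-y)$, and under convolution with probability measures. Derivatives of maps between function spaces are real-linear.

**Lemma 2.** *If $\delta_1=\delta_1(d)$ is small, the flow $\Phi_t$ of (NLS) is defined on $U_h$ for $0\le t\le h$. Uniformly in $h$, $t$ and $f,g\in U_h$,*
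$$\|D\Phi_t(f)\|_{L^2\to L^2}\lesssim1,\qquad \|D\Phi_t(f)-D\Phi_t(g)\|_{L^2\to L^2}\lesssim\|f-g\|^\nu. \tag{2.1}$$

*Proof.* By the Strichartz inequality, $e^{it\Delta}$ maps $L^2$ to $L^q_{t,x}$, and the Duhamel operator $\mathcal D$ maps $L^{q'}_{t,x}$ to $L^q_{t,x}\cap C_tL^2$. By Hölder's inequality, $F:L^q\to L^{q'}$ is $C^1$. On the unit ball, $F'(u)$ has norm $O(\|u\|_{L^q}^{4/d})$ and is $\nu$-Hölder in $u$.

Hence $u=e^{it\Delta}f+\mathcal DF(u)$ is solved by contraction in the ball of radius $2\delta_1$ of $L^q_{t,x}$. The map $f\mapsto u$ has derivative $(1-\mathcal DF'(u))^{-1}e^{it\Delta}$, which is bounded and $\nu$-Hölder in $f$. Differentiating $\Phi_tf=e^{it\Delta}f+\mathcal DF(u)(t)$ gives (2.1). ∎

Since $\Phi_t$ commutes with translations, $\|S_y\Phi_tf-\Phi_tf\|\lesssim\|S_yf-f\|$. The description of Sobolev norms by differences then gives
$$\|\Phi_tf\|_{H^\sigma}\lesssim\|f\|_{H^\sigma}\qquad(f\in U_h,\ 0\le\sigma\le1). \tag{2.2}$$

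Fix $0<s<1$, and for $N>0$ put $I=(1-\Delta/N^2)^{-(1-s)/2}$.

**Lemma 3.** *Let $f\in U_h\cap H^s$, let $\Phi=\Phi_t$ with $0\le t\le h$, and put $X=\|\nabla If\|$. Then*
$$\|If-f\|+\|I\Phi(f)-\Phi(If)\|\lesssim X/N,\qquad \|\nabla I\Phi(f)-\nabla\Phi(If)\|\lesssim X\,(X/N)^\nu .$$

*Proof.* By scaling we may take $N=1$. Let $K_r$ be the heat kernel. Then
$$If=\int_0^\infty K_r*f\,d\varrho(r),\qquad d\varrho=\Gamma\big(\tfrac{1-s}2\big)^{-1}e^{-r}r^{-(1+s)/2}\,dr,$$
and $\varrho$ is a probability measure. In particular $If\in U_h$.

Put $\omega(y)=|y|^s+|y|$. Since $|e^{iy\cdot\xi}-1|\lesssim\omega(y)|\xi|\langle\xi\rangle^{s-1}$, Plancherel's theorem gives
$$\|S_y\Phi(f)-\Phi(f)\|\lesssim\|S_yf-f\|\lesssim\omega(y)X .$$
Averaging in $y$ gives $\|If-f\|+\|I\Phi(f)-\Phi(f)\|\lesssim X$. As $\Phi$ is Lipschitz, the first estimate follows.

Next, Taylor's formula and the identity $S_y\Phi(f)=\Phi(S_yf)$ give
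$$S_y\Phi(f)-\Phi(f)=D\Phi(f)(S_yf-f)+R_y,\qquad \|R_y\|\lesssim(\omega(y)X)^{1+\nu}.$$
Integrate against $\partial_jK_r(y)$, which has mean zero:
$$\big\|\partial_jK_r*\Phi(f)-D\Phi(f)(\partial_jK_r*f)\big\|\lesssim\big(r^{(s+s\nu-1)/2}+r^{\nu/2}\big)X^{1+\nu}.$$
The right side is $\varrho$-integrable because $s\nu>0$. Integrating over $r>r_0$ and letting $r_0\to0$, we get
$$\|\partial_jI\Phi(f)-D\Phi(f)\,\partial_jIf\|\lesssim X^{1+\nu}.$$
On the other hand, differentiating $S_y\Phi(If)=\Phi(S_yIf)$ at $y=0$ gives $\partial_j\Phi(If)=D\Phi(If)\,\partial_jIf$. By (2.1), the operator $D\Phi(If)-D\Phi(f)$ has norm $O(X^\nu)$. The second estimate follows. ∎

From now on $\kappa=\nu s^2/3$.

**Proposition 4.** *There is $\delta_0=\delta_0(d)>0$ with the following property. Suppose that $f_j\in U_{h_j}$ and $f_{j+1}=\Phi_{h_j}f_j$ for $0\le j<n$, and that $\|f_0\|_{H^s}\le B$. Suppose that $\|f_j-G_jQ\|\le\delta_0$ for $0\le j\le n$, where the scales $\lambda_j$ of $G_j$ satisfy*
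$$\lambda_n\le4\lambda_j\quad(j\le n),\qquad n\le\lambda_n^{-\kappa}.$$
*If $\lambda_n$ is small enough in terms of $d,s,B$, there is $z\in H^1$ with*
$$E(z)=0,\qquad P(z)=0,\qquad\|z-f_n\|\le\lambda_n^\kappa .$$

*Proof.* Put $\mu=\lambda_n$, and use the single frequency $N=\mu^{-1-s}$ for all $j$. Let
$$Y_j=\mu^2|E(If_j)|+\mu|P(If_j)|.$$
Recall the Gagliardo–Nirenberg inequality $\|g\|_{L^q}^q\lesssim\|g\|^{4/d}\|\nabla g\|^2$. Since $\mu\|\nabla If_0\|\le\mu N^{1-s}B=\mu^{s^2}B$, we have $Y_0\lesssim_B\mu^{s^2}$.

Apply the same inequality to each term of $If_j=IG_jQ+I(f_j-G_jQ)$. This gives $\|If_j\|_{L^q}^q\lesssim_d\mu^{-2}+\delta_0^{4/d}\|\nabla If_j\|^2$. For small $\delta_0$ it follows that
$$\|\nabla If_j\|^2\le4E(If_j)+C\mu^{-2}. \tag{2.3}$$

Suppose $Y_j\le1$, and rescale lengths by $\mu$. By (2.3), (2.2) and Lemma 3, the functions $If_{j+1}$ and $\Phi_{h_j}(If_j)$ become bounded in $H^1$, and their $H^1$ distance is $O((\mu N)^{-\nu})=O(\mu^{s\nu})$. The functionals $E$ and $P$ are conserved by the flow and Lipschitz on bounded subsets of $H^1$. Therefore $Y_{j+1}\le Y_j+C\mu^{s\nu}$. By induction,
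$$Y_n\lesssim\mu^{s^2}+n\mu^{s\nu}\lesssim\mu^{2\kappa}.$$

By (2.3) and Lemma 3, $\|If_n-f_n\|\lesssim\mu^s$. Thus $g=G_n^{-1}If_n$ satisfies
$$\|g-Q\|\le2\delta_0,\qquad\|g\|_{H^1}\lesssim1,\qquad |E(g)|+|P(g)|\lesssim\mu^{2\kappa}.$$
It remains to make two explicit corrections. For $\xi\in\mathbb R^d$,
$$P(g+i\xi\cdot\nabla Q)=P(g)+2(\nabla^2Q,g)\,\xi,$$
and the matrix $(\nabla^2Q,g)$ is close to $-\frac1d\|\nabla Q\|^2\,\mathrm{Id}$. So $g_1=g+i\xi\cdot\nabla Q$ has zero momentum for some $\xi=O(\mu^{2\kappa})$. Next define $\rho=1+O(\mu^{2\kappa})$ by $\rho^{4/d}=1+qE(g_1)/\|g_1\|_{L^q}^q$. The denominator is bounded below because $(g_1,Q)\gtrsim1$. Then $E(\rho g_1)=0$, and we take $z=G_n(\rho g_1)$. ∎

## 3. The input from the $H^1$ theory

### Modulation

For each small $\eta>0$, Merle and Raphaël construct profiles $Q_b$, defined for small $|b|$ and supported in $|y|\le2/|b|$ [12, Proposition 1]. They satisfy $Q_0=Q$ and, for some $c>0$,
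$$\big\|e^{c|y|}(Q_b-Q)\big\|_{C^3}+\big\|e^{c|y|}\big(\partial_bQ_b+\tfrac i4|y|^2Q\big)\big\|_{C^2}\to0\qquad(b\to0). \tag{3.1}$$
One decomposes a function as
$$f=G(Q_b+\varepsilon),\qquad(\varepsilon,|y|^2Q_b)=(\varepsilon,yQ_b)=(\varepsilon,i\Lambda^2Q_b)=(\varepsilon,i\Lambda Q_b)=0. \tag{3.2}$$
This standard decomposition needs only closeness in $L^2$. Let
$$\mathcal T=\{f\in L^2:\ \|f-GQ\|<\delta\text{ for some }G\}.$$

**Lemma 5.** *Fix $\eta$ and let $\delta$ be small. Each $f\in\mathcal T$ has a unique decomposition (3.2) with $|b|+\|\varepsilon\|\lesssim\delta$. For nearby $f,g\in\mathcal T$,*
$$|b(f)-b(g)|+\operatorname{dist}\big(G(f)^{-1}G(g),\mathrm{id}\big)\lesssim\|f-g\|. \tag{3.3}$$

*(a) If $\|g_n-Q\|<\delta$ and $g_n\rightharpoonup Q$ weakly in $L^2$, then $\lambda(g_n)\to1$.*

*(b) Let $\eta'$ be another value of the parameter. If $f\in\mathcal T$ and $b=b(f)$ is small in terms of $\eta'$, then $f$ also has a decomposition $(G',b',\varepsilon')$ for $\eta'$. It obeys (3.3), and $|b'-b|+\operatorname{dist}(G^{-1}G',\mathrm{id})=o(|b|)$.*

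*Proof.* For $p=(\log\lambda,x,\gamma,b)$, let $\Omega(p,g)\in\mathbb R^{d+3}$ be the vector of inner products in (3.2) with $\varepsilon=G^{-1}g-Q_b$. Move $G^{-1}$ onto the test functions. By (3.1), $\Omega$ is differentiable in $p$, and both $\Omega$ and $\partial_p\Omega$ are Lipschitz in $g\in L^2$.

At $(0,Q)$ we have $\Omega=0$, and the derivatives of $\varepsilon$ are $\Lambda Q$, $\nabla Q$, $iQ$ and $\frac i4|y|^2Q$. So $\partial_p\Omega(0,Q)$ is triangular, with diagonal entries $-\|yQ\|^2$, $-\frac12\|Q\|^2$, $-\|\Lambda Q\|^2$ and $-\frac14\|yQ\|^2$. For $g$ near $Q$, the map $\Omega(\cdot,g)$ is therefore bi-Lipschitz on a fixed ball about $0$. It has exactly one zero $p(g)$ there, and
$$|p(g)-p|\lesssim|\Omega(p,g)| .$$
Since $\|GQ-Q\|$ is small only for $G$ near the identity, this gives existence, uniqueness and (3.3). Taking $p=0$ gives (a).

For (b), note that $\partial_p\Omega(0,g)$ does not depend on $\eta$. So the map $\Omega'(\cdot,g)$ associated with $\eta'$ is bi-Lipschitz on a smaller ball, for the same set of $g$. For $g=Q_b+\varepsilon$ and $p=(0,0,0,b)$, (3.1) gives $\Omega'(p,g)=o(|b|)$. Hence $\Omega'(\cdot,g)$ has a zero within $o(|b|)$ of $p$. ∎

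### Zero-energy solutions

The set
$$Z_\alpha=\{z\in H^1:\ E(z)=0,\ P(z)=0,\ 0<M(z)<M(Q)+\alpha\}$$
is invariant under the flow. By the variational characterization of $Q$ [8, Lemma 1], its elements have the form $G(Q+o_{H^1}(1))$, uniformly as $\alpha\to0$. So for small $\alpha$ they lie in $\mathcal T$, with $|b|+\|\varepsilon\|_{H^1}$ as small as we wish.

Along a solution in $Z_\alpha$ we use the rescaled time $d\tau=dt/\lambda^2$. A dot denotes $d/d\tau$, and $\mathcal E=\mathcal E(\varepsilon)$.

**Theorem 6** (Merle–Raphaël [12]). *Assume the spectral property. There is $\alpha_0>0$ such that, for every $\theta\in(0,\frac1{10}]$, one can choose $\eta$, $a\in(0,\frac1{100})$ and positive constants $b_*,c,C,c_1,c_2$ with the following properties. Consider a solution in $Z_{\alpha_0}$, decomposed as in (3.2), at times when $|b|+\mathcal E<b_*$.*

*(i) One has*
$$\dot b\ge c\,\mathcal E-e^{-(\pi-\theta)/|b|},\qquad\Big|\frac{\dot\lambda}\lambda+b\Big|\le C\mathcal E+e^{-(\pi-\theta)/|b|},\qquad|\dot x|\le C\lambda. \tag{3.4}$$

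*(ii) For $b>0$ put $A=e^{a/b}$ and*
$$m=\int\varphi(y/A)\,|Q_b+\varepsilon|^2\,dy-M(Q),\qquad J=m-k(b)-c_2\,b\,(\varepsilon,i\Lambda\zeta_b). \tag{3.5}$$
*The objects $\varphi,\zeta_b,k$ do not depend on the solution:*

- *$\varphi$ is a smooth cutoff with values in $[0,1]$, equal to $1$ for $|y|\le\frac12$ and to $0$ for $|y|\ge3$;*
- *$\zeta_b$ is supported in $|y|\le2A$, and $\zeta_b,\nabla\zeta_b,\Lambda\zeta_b,\partial_b\Lambda\zeta_b$ have $L^2$ norm at most $e^{-1/b}$;*
- *$k$ is Lipschitz and $0\le k(b)\le Cb^2$.*

*With $\widetilde{\mathcal E}=\mathcal E(\varepsilon-\zeta_b)$, one has*
$$\dot J\le-c\,b\,\big(e^{-(\pi+\theta)/b}+\widetilde{\mathcal E}\big), \tag{3.6}$$
$$c\,\mathcal E-o(b^2)\le J-c_1b^2\le A^3\mathcal E+o(b^2). \tag{3.7}$$
*The terms $o(b^2)$ depend only on $b$ and are at most $c_1b^2/2$.*

In [12], (3.4) is Proposition 2 and Lemma 5, and $\zeta_b$ is the truncation of the radiation of Lemma 2. Inequality (3.6) is Proposition 4, and (3.7) is the two-sided bound on the Lyapunov functional $J$ proved in the same paper. Explicitly, $k(b)=c_2\big(bf_1(b)-\int_0^bf_1\big)$ with $f_1(b)=\frac b4\|yQ_b\|^2+\frac12\operatorname{Im}\int y\cdot\nabla\zeta_b\,\overline{\zeta_b}$. A convenient summary of the differential inequalities is [5, §1.3].

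We have dropped the terms proportional to $\lambda^2E$, which vanish here. We have also replaced the flux $\Gamma_b$ by its bounds $e^{-(1\pm C\eta)\pi/|b|}$ [12, (2.17)]. Letting $\theta\to0$ at fixed $\alpha_0$ is how the constant $\sqrt{2\pi}$ is obtained in [12, Proposition 6], and we use it only for that purpose.

### Choice of constants

Fix $\theta=\frac1{10}$ and the corresponding $\eta$. Choose $\delta$ and $h\le\frac14$ so small that, for every $f\in\mathcal T$,
$$\|f-G(f)Q\|\le\delta_0\qquad\text{and}\qquad\{g:\|g-f\|<\delta\}\subset U_{h\lambda(f)^2}.$$
The second property holds by scaling as soon as $\|e^{it\Delta}Q\|_{L^q([0,h]\times\mathbb R^d)}+C\delta<\delta_1$.

With the constants of (3.4), put $C_0=\max\{1,C/c\}$ and
$$L^\pm=-\log\lambda\pm C_0b.$$
Choose $\alpha^*<\min\{\delta^2,\alpha_0/2\}$ so small that every element of $Z:=Z_{2\alpha^*}$ is within $\delta/2$ of some $GQ$ in $L^2$ and has $|b|+\mathcal E<b_*$. By (3.4), we may also require that along solutions in $Z$
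$$\dot b\ge-e^{-3/|b|},\qquad\dot L^+\ge b-b^2,\qquad\dot L^-\le b+b^2,\qquad|\dot\lambda/\lambda|\le\tfrac12,\qquad C_0|b|\le\tfrac14. \tag{3.8}$$
None of these constants depends on $s$.

## 4. Shadowing

Let $v$ be a solution with $M(v)<M(Q)+\alpha^*$, $v(t_0)\in\mathcal T$ and $\|v(t_0)\|_{H^s}\le B$. As long as $v(t_n)\in\mathcal T$, let $\lambda_n,b_n,L_n^\pm$ be the parameters of $v(t_n)$, and set
$$t_{n+1}=t_n+h\lambda_n^2 .$$
By Lemma 2, $v$ exists up to $t_{n+1}$. Call $n$ **good** if $v(t_0),\dots,v(t_n)\in\mathcal T$ and
$$\lambda_n\le e^{-\sqrt n},\qquad\lambda_n\le4\lambda_j\quad\text{for all }j\le n.$$
Put $e_n=e^{-\kappa\sqrt n}$ and $\beta_n=1/\log n$.

**Lemma 7.** *There is $n_0=n_0(d,s,B)$ such that, for every good $n\ge n_0$, there is a solution $w_n:[t_n,t_{n+1}]\to Z$ with*
$$\sup_{[t_n,t_{n+1}]}\|v-w_n\|\lesssim e_n. \tag{4.1}$$
*In the rescaled time of $w_n$, this interval has length between $h/2$ and $2h$. Moreover $v(t_{n+1})\in\mathcal T$, and:*

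*(a) if $b_n\ge\beta_n$, then $b(w_n(t))\ge\beta_{n+1}$ on the interval, $b_{n+1}\ge\beta_{n+1}$, and $L^+_{n+1}-L^+_n\ge\sqrt{n+1}-\sqrt n$;*

*(b) if $b_{n+1}\le\beta_{n+1}$, then $L^-_{n+1}-L^-_n\le3h\beta_n$.*

*Proof.* Proposition 4 gives $z\in Z$ with $\|z-v(t_n)\|\le e_n$. Let $w_n$ be the solution with $w_n(t_n)=z$. Lemma 2 gives (4.1), so $v$ stays in $\mathcal T$. By (3.3), the values of $b$ and $L^\pm$ for $v$ and for $w_n$ differ by at most $Ce_n$. Along $w_n$ we have $|\partial_t\lambda^2|=2|\dot\lambda/\lambda|\le1$. Hence $\frac12\le\lambda^2/\lambda_n^2\le2$, which gives the bound on the length.

Suppose that $b(w_n)\ge\beta_n-Ce_n$ at some time. By (3.8), $\dot b\ge-n^{-3}$ whenever $|b|\le\beta_n$. So for the rest of the interval
$$b(w_n)\ge\beta_n-Ce_n-n^{-3}>\beta_{n+1}+Ce_n, \tag{4.2}$$
because $\beta_n-\beta_{n+1}\sim1/(n\log^2n)$.

In case (a), (4.2) holds on the whole interval. This gives the two bounds on $b$. By (3.8),
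$$L^+_{n+1}-L^+_n\ge\tfrac h4\beta_{n+1}-2Ce_n\ge\sqrt{n+1}-\sqrt n .$$
In case (b), (4.2) fails at $t_{n+1}$, so $b(w_n)\le\beta_n$ throughout. By (3.8),
$$L^-_{n+1}-L^-_n\le2h(\beta_n+\beta_n^2)+2Ce_n\le3h\beta_n.\qquad∎$$

**Proposition 8.** *Let $u_0\in H^s$ generate a log-log solution $u$, with $M(u_0)<M(Q)+\alpha^*$. There are $t_0$, $B$ and $n_1\ge n_0(d,s,B)$ such that every solution $v$ with data close enough to $u_0$ in $H^s$ satisfies the assumptions above, and every $n\ge n_1$ is good for $v$, with $b_n\ge\beta_n$.*

*Proof.* **The reference solution.** Let $T_u$ be the blow-up time of $u$, and let $\widetilde G(t)$, with scale $\tilde\lambda(t)$, be the symmetries in (1.1). Since $\tilde\lambda\to0$, we have $\widetilde G^{-1}u(t)\rightharpoonup Q$ and $M(u_0)=M(Q)+M(u^*)$. Hence $\|u^*\|<\delta$, and $u(t)\in\mathcal T$ on some interval $[t_0,T_u)$. Lemma 5(a) gives $\lambda(u(t))\sim\tilde\lambda(t)$.

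Cover $[0,t_0]$ by finitely many intervals to which Lemma 2 applies. By (2.2), there is $B$ such that all solutions with data near $u_0$ in $H^s$ satisfy $\|v(t_0)\|_{H^s}\le B$.

Consider the times $t_n$ for $u$. They tend to $T_u$, because $\lambda(u(t))$ is continuous and positive on $[t_0,T_u)$. By (1.1), $\ell_n=-\log(T_u-t_n)$ satisfies $\ell_{n+1}-\ell_n\sim2\pi h/\log\ell_n$. Hence $\ell_n\log\ell_n\sim2\pi hn$, and
$$-\log\lambda_n\sim\ell_n/2\sim\pi h\,n/\log n. \tag{4.3}$$
Also by (1.1), $\lambda_n$ is asymptotic to a sequence that decreases to $0$. So for all large $n$,
$$\lambda_n<\tfrac12e^{-\sqrt n},\qquad\lambda_n<2\lambda_j\quad\text{for all }j\le n. \tag{4.4}$$

If $b_n\le\beta_n$ for all large $n$, then Lemma 7(b) gives $-\log\lambda_n\le(3h+o(1))\,n/\log n$. This contradicts (4.3), since $3<\pi$. We can therefore fix $n_1\ge n_0$ for which (4.4) holds and $b_{n_1}>\beta_{n_1}$.

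**Nearby solutions.** The finitely many quantities $t_j,v(t_j),\lambda_j,b_j$ with $j\le n_1$ depend continuously on the data. So if $v(0)$ is close enough to $u_0$, these strict inequalities at $n_1$ hold for $v$ too.

Suppose that every $j$ with $n_1\le j\le n$ is good for $v$ and has $b_j\ge\beta_j$. Lemma 7 gives $v(t_{n+1})\in\mathcal T$ and $b_{n+1}\ge\beta_{n+1}$. Sum the increments of $L^+$, and use $C_0(b_{n+1}-b_j)\le\log2$:
$$\lambda_{n+1}e^{\sqrt{n+1}}\le2\lambda_je^{\sqrt j}\qquad(n_1\le j\le n).$$
Together with (4.4) at $n_1$, this shows that $n+1$ is good. The result follows by induction. ∎

## 5. Proof of Theorem 1

Let $v$ be as in Proposition 8. We show that it is a log-log solution. Since $\lambda_n\le e^{-\sqrt n}$, the limit $T=\lim t_n$ is finite. Define
$$w(t)=w_n(t)\qquad\text{for }t_n\le t<t_{n+1},\quad n\ge n_1.$$
From now on $G,\lambda,x,b,\varepsilon,J$ and $\tau=\int_{t_{n_1}}^t\lambda^{-2}$ refer to $w$. Theorem 6 applies between the times $t_n$.

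We consider only large $\tau$. Then $\tau\asymp n$ on the $n$-th interval, and Lemma 7(a) gives $\liminf b\log\tau\ge1$. In particular
$$b\ge\frac1{2\log\tau},\qquad A\le\tau^{1/50}. \tag{5.1}$$

Call a quantity **negligible** if it is $O(e^{-c\sqrt\tau})$ for some $c>0$. This property survives multiplication by powers of $\tau$, and summation over all later times $t_n$. By (4.1) and (3.3), the quantities $\lambda$ and $\|v-w\|$ are negligible. So are the jumps at $t_n$ of $w$ (in $L^2$), of $b$ and of $\log\lambda$.

The jumps of $J$ are negligible too. Indeed, $G^{-1}w=Q_b+\varepsilon$ is bounded in $H^1$. At $t_n$ it changes by $O(e_n)$ in $L^2$ and by a symmetry within $O(e_n)$ of the identity. Its jump in $L^2(|y|\le4A)$ is therefore $O(Ae_n)$. Since $|\partial_b\varphi(y/A)|\lesssim b^{-2}$, formula (3.5) shows that $J$ jumps by $O((A+b^{-2})e_n)$, which is negligible by (5.1).

Integrating (3.6), we obtain for $\tau_1<\tau_2$
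$$J(\tau_2)+c\int_{\tau_1}^{\tau_2}b\,\big(e^{-(\pi+\theta)/b}+\widetilde{\mathcal E}\big)\,d\tau\le J(\tau_1)+O\big(e^{-c\sqrt{\tau_1}}\big). \tag{5.2}$$

### Step 1. $b\log\tau\to\pi$

By (3.4),
$$\frac d{d\tau}e^{(\pi-2\theta)/b}\le\pi b^{-2}e^{-\theta/b}\lesssim1.$$
The jumps of $e^{(\pi-2\theta)/b}$ are negligible by (5.1). So this function is $O(\tau)$, and $\liminf b\log\tau\ge\pi-2\theta$.

For the upper bound, note that $J$ is bounded. By (5.1) and (5.2), each interval $[\tau/2,\tau]$ contains a time $\sigma$ at which
$$e^{-(\pi+\theta)/b}+\widetilde{\mathcal E}\lesssim\tau^{-1}\log\tau.$$
At that time $b\le(\pi+\theta+o(1))/\log\tau$ and $\mathcal E\lesssim\widetilde{\mathcal E}+e^{-2/b}\lesssim\tau^{-1/2}$. Use (5.2) on $[\sigma,\tau]$, the upper bound in (3.7) at time $\sigma$, and (5.1). This gives
$$J(\tau)\le c_1\,\frac{(\pi+\theta)^2+o(1)}{\log^2\tau}.$$
The lower bound in (3.7) now gives $\limsup b\log\tau\le\pi+\theta$, and
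$$b\to0,\qquad\mathcal E\to0,\qquad J\asymp(\log\tau)^{-2}. \tag{5.3}$$

Now take any smaller $\theta'>0$. By (5.3) and Lemma 5(b), $w$ eventually has a decomposition for the corresponding $\eta'$. It satisfies $b'\sim b$, $\lambda'\sim\lambda$, $\tau'\sim\tau$ and $\mathcal E(\varepsilon')\to0$, and its jumps are negligible. So (5.1), (5.2) and the argument just given apply to it. All limit points of $b\log\tau$ therefore lie in $[\pi-2\theta',\pi+\theta']$. Hence $b\log\tau\to\pi$.

### Step 2. The scale and the centre

Integrate the bounds on $\dot L^\pm$ in (3.8). As $\tau\to\infty$, uniformly in $\sigma\ge\tau$,
$$\log\frac{\lambda(\tau)}{\lambda(\sigma)}=(\pi+o(1))\int_\tau^\sigma\frac{dr}{\log r}+o(1).$$
For each fixed $K>0$, l'Hôpital's rule gives $\int_\tau^\infty\exp\big(-K\int_\tau^\sigma\frac{dr}{\log r}\big)d\sigma\sim K^{-1}\log\tau$. Therefore
$$-\log\lambda\sim\frac{\pi\tau}{\log\tau},\qquad T-t=\int_\tau^\infty\lambda^2\,d\sigma\sim\frac{\lambda^2\log\tau}{2\pi},\qquad\int_\tau^\infty\lambda\,d\sigma\lesssim\lambda\log\tau. \tag{5.4}$$
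The first two relations give $\log|\log(T-t)|\sim\log\tau$, and hence the law for $\lambda$ in (1.1).

We have $|\dot x|\lesssim\lambda$, and $x$ jumps by $O(\lambda_ne_n)$ at $t_n$. So $x(t)$ has a limit $x(T)$, and
$$|x(t)-x(T)|\lesssim\lambda\log\tau. \tag{5.5}$$

The last two steps adapt the argument of [11].

### Step 3. Convergence away from $x(T)$

By (5.1)–(5.3), $\int_\tau^{\tau^2}\widetilde{\mathcal E}\lesssim1/\log\tau$. Summing over $\tau=2^{2^j}$ gives $\int^\infty\widetilde{\mathcal E}\,d\tau<\infty$.

Let $\chi$ be smooth, equal to $0$ near $x(T)$ and to $1$ outside a compact set. The function $G(Q_b+\zeta_b)$ is supported within $2A\lambda$ of $x(t)$, and $A\lambda$ is negligible. So for $t$ near $T$ we have $w=G(\varepsilon-\zeta_b)$ on $\operatorname{supp}\chi$. Hence
$$\int^T\|\nabla w\|_{L^2(\operatorname{supp}\chi)}^2\,dt\le\int^\infty\widetilde{\mathcal E}\,d\tau<\infty .$$
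By the Gagliardo–Nirenberg inequality, $\chi w\in L^q_{t,x}$ up to time $T$. Applying this to a cutoff that equals $1$ on $\operatorname{supp}\chi$ gives $\chi F(w)\in L^{q'}_{t,x}$.

Between the times $t_n$,
$$(i\partial_t+\Delta)(\chi w)=2\nabla\chi\cdot\nabla w+w\,\Delta\chi-\chi F(w).$$
The right side lies in $L^1_tL^2_x+L^{q'}_{t,x}$ up to time $T$, and the jumps of $\chi w$ are summable in $L^2$. By Duhamel's formula and the Strichartz inequality, $e^{-it\Delta}(\chi w(t))$ is Cauchy in $L^2$ as $t\to T$. Since $w$ is bounded in $L^2$, there is $v^*\in L^2$ such that $w(t)\to v^*$ in $L^2$ outside every neighbourhood of $x(T)$.

### Step 4. The mass near $x(T)$

Fix $t$ near $T$. With the parameters at time $t$, put $\phi=\varphi\big((\cdot-x(t))/(A\lambda)\big)$. By Step 1, $A\ge\tau^{a/4}$. So (5.5) shows that $\phi=1$ near $x(T)$.

For $t'>t$ between jumps, the local conservation of mass gives
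$$\Big|\frac d{dt'}\int(1-\phi)|w(t')|^2\Big|\le2\|\nabla\phi\|_{L^\infty}\|w(t')\|\,\|\nabla w(t')\|\lesssim\frac1{A\lambda(t)\,\lambda(t')}.$$
By (5.4), the integral of the right side over $[t,T)$ is $O(A^{-1}\log\tau)$. The jumps are negligible, so Step 3 gives
$$\int(1-\phi)|w(t)|^2=\int(1-\phi)|v^*|^2+O(\tau^{-a/5}).$$
Since $M(w(t))-M(v)$ is negligible, the quantity $m=\int\phi|w(t)|^2-M(Q)$ of (3.5) satisfies
$$m=\big[M(v)-M(Q)-M(v^*)\big]+\int\phi\,|v^*|^2+O(\tau^{-a/5}).$$
On the other hand, (3.5) and (5.3) give $m\asymp(\log\tau)^{-2}$. Letting $t\to T$ shows that the bracket vanishes. Thus
$$M(v)=M(Q)+M(v^*),\qquad\int\phi\,|v^*|^2\asymp(\log\tau)^{-2}. \tag{5.6}$$

If $v^*\in L^p$ for some $p>2$, Hölder's inequality bounds $\int\phi|v^*|^2$ by a positive power of $A\lambda$, which is negligible. This contradicts (5.6).

Finally, $w-GQ\rightharpoonup v^*$ in $L^2$ by Step 3. Since $b\to0$ and $\mathcal E\to0$,
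$$\|w-GQ\|^2=M(w)-M(Q)-2(Q_b-Q+\varepsilon,\,Q)\to M(v)-M(Q)=\|v^*\|^2.$$
So the convergence is strong, and $v(t)-G(t)Q\to v^*$ in $L^2$. In particular $v(t)$ has no limit in $L^2$, so $T$ is its maximal time. By (3.3), the parameters of $w$ may be replaced by those of $v$, which are continuous in $t$.

Thus $v$ is a log-log solution, and Theorem 1 is proved. ∎
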